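\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Breakdown of the MFL of wide networks]{Finite-time breakdown of the mean field limit of wide neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wide neural networks in the maximal update parametrization have a deterministic mean field limit (MFL) after any fixed number of gradient steps. Chizat, Colombo, Fern\'andez-Real and Figalli asked whether this limit has a well-posed continuous-time version, and showed that it does for linear networks. We prove that for nonlinear networks the answer is in general negative. We take a three-layer network with one sine layer and Gaussian initialization, and construct a fixed, compactly supported data distribution whose risk is a smooth convex function of the predictions. Up to a finite time, the limits of infinite width and vanishing step size exist and commute. At a later time, gradient flow has no deterministic infinite-width limit, and the infinite-width limit of gradient descent does not converge as the step size tends to zero. The cause is a cascade that concentrates the backpropagated signal on ever rarer sets of neurons.
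\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the network of width $n$
\begin{equation}\label{net}
f(x)=b+\frac1n\sum_{i,j=1}^na_iW_{ij}\sin(x\cdot u_j),\qquad x\in\R^3,
\end{equation}
trained by the gradient flow
\begin{equation}\label{GF}
\dot u_j=-n\nabla_{u_j}\mathcal R,\quad \dot W_{ij}=-\partial_{W_{ij}}\mathcal R,\quad \dot a_i=-n\,\partial_{a_i}\mathcal R,\quad \dot b=-\partial_b\mathcal R .
\end{equation}
Here $\mathcal R=\int|f(x)-y|\,\rd\rho(x,y)$ is the risk of a data distribution $\rho$ whose labels have smooth conditional densities. Initially $b=0$, and $u_j\sim\mathcal N(0,\mathrm{Id}_3)$, $W_{ij}\sim\mathcal N(0,1/n)$, $a_i\sim\mathcal N(0,1)$ are independent. These scalings form the \emph{maximal update parametrization} ($\mu$P) of \cite{YH}. Gradient descent is the Euler scheme for \eqref{GF} with step $\eta>0$, and we interpolate its iterates linearly. We write $f^{n,\eta}(t,x)$ for the output at time $t$, with $\eta=0$ standing for the flow.

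\subsection{Infinite-width limits of neural networks}
For one hidden layer, the mean field limit (MFL) of gradient flow is a Wasserstein gradient flow \cite{CB,MMN}. It is globally well-posed for sub-Gaussian initializations \cite{PPP}. Deeper networks whose hidden weights are of size $1/n$ were treated in \cite{NP}. In $\mu$P the hidden weights have size $n^{-1/2}$, and the same random matrix acts in the forward and backward passes. Yang and Hu \cite{YH} proved that the MFL exists after any fixed number of gradient steps. Altrock and Dereich \cite{AD} recently obtained couplings that are uniform in the input, again for a fixed number of steps.

Less is known in continuous time. Bordelon and Pehlevan \cite{BP} derived a dynamical mean field theory for gradient flow by path integrals. Rigorous limits of this kind are available for other models with Lipschitz nonlinearities \cite{CCM}. Chizat, Colombo, Fern\'andez-Real and Figalli \cite[Section 1]{CCFF} asked whether the $\mu$P limit of gradient descent has a well-posed continuous-time limit. They proved that it does for three-layer linear networks and left the nonlinear case open. The network \eqref{net} is theirs, with one activation and an output bias added.

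The obstacle is the product $(W^\top a)_j\cos(x\cdot u_j)$ in $\dot u_j$, which is not Lipschitz in mean square uniformly in $n$. Light tails of $W^\top a$ would give an Osgood condition. For residual networks, this route to local well-posedness is described in \cite[Section 2.4]{CCMa}. On the negative side, convergence uniformly over all times can be logarithmically slow for shallow networks \cite{WY}, although the MFL exists there. We know of no earlier example with a smooth activation and Gaussian initialization in which the $\mu$P limit fails to exist at a finite time.

\subsection{Highlights of this paper}
We show that training can destroy the Gaussian tails of $W^\top a$ in finite time, and that the MFL is then lost. This happens for an analytic activation, an autonomous gradient flow and data that do not depend on $n$ or $\eta$. The operator norm of $W$ and the mean square norms of $u$ and $a$ stay bounded throughout.

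Several ingredients come from elsewhere. We write the evolving coupling as its initial value plus a memory integral, as is done in \cite{YH,BP} and, for co-evolutionary oscillator networks, in \cite{GKX}. Commutators of flows are a standard tool of geometric control \cite{AS}. Programming a cascade out of ever faster gates follows the spirit of Tao's work on an averaged Navier--Stokes equation \cite{T}. Information that returns from infinitely small scales in finite time is the mechanism of spontaneous stochasticity; see \cite{MR}.

\subsection{Main results and sketch of the proof}
Informally, we prove the following.

\begin{theoremA}
There are a compactly supported $\rho$ and times $0<T_*<T$ with the following properties. For $t<T_*$, the output $f^{n,\eta}(t,\cdot)$ has a deterministic limit as $n\to\infty$ and $\eta\to0$. At time $T$, the output of gradient flow has no deterministic limit as $n\to\infty$, and $\lim_{n\to\infty}f^{n,\eta}(T,\cdot)$ has no limit as $\eta\downarrow0$.
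\end{theoremA}

The precise statement is Theorem~\ref{main}. The proof has four steps.

\smallskip
\noindent\underline{Step I.} We study \emph{pulses}, which are flows driven by a single input. Neurons with large $|(W^\top a)_j|$ respond very quickly to pulses. We use them to amplify the weak field of a much rarer set of neurons and send it back, which makes $W^\top a$ much larger on that set. Infinitely many such levels fit into a finite time (Proposition~\ref{cascade}).

\smallskip
\noindent\underline{Step II.} We choose $\rho$ so that the bias $b$ serves as a clock and \eqref{GF} executes these pulses in order (Proposition~\ref{execute}).

\smallskip
\noindent\underline{Step III.} After $T_*$, each level reads a sign from the next deeper level, multiplies it by a sign encoded in $\rho$, and amplifies it (Proposition~\ref{return}).

\smallskip
\noindent\underline{Step IV.} A limit of the output would determine a measurable parity function of infinitely many independent signs. No such function exists.

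\subsection{Organization of this paper}
Section~\ref{s-pre} collects basic estimates. Sections~\ref{s-cascade} and~\ref{s-data} describe the cascade and the data. The main theorem is stated in Section~\ref{s-main}, and the proofs are in Section~\ref{s-proofs}. Section~\ref{s-disc} discusses the scope of the result. Three auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{s-pre}

For $p,q\in\R^n$ let $\la p,q\ra=\frac1n\sum_jp_jq_j$, $\|p\|=\la p,p\ra^{1/2}$ and $\|p\|_1=\frac1n\sum_j|p_j|$. We use the same norms for $u\in(\R^3)^n$, and the operator norm for matrices. The matrix $p\otimes q$ maps $y$ to $\la q,y\ra p$. Products and functions of vectors are taken coordinatewise. The \emph{mass} of $B\subseteq\{1,\dots,n\}$ is $\m(B)=\#B/n$.

Constants $C$ are absolute. The terms ``with high probability'' (w.h.p.) and $o(1)$, the latter meant in probability, refer to $n\to\infty$ and $\eta\to0$. We always work on the event that $\|W(0)\|\le3$ and $\|a(0)\|,\|u(0)\|\le2$, which holds w.h.p.\ \cite{DS}.

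For a \emph{state} $\vt=(u,W,a)$ put $|\vt|_*=\|u\|_1+\|W\|+\|a\|$ and
\[
Z=W^\top a,\qquad K=W^\top W+\|a\|^2\mathrm{Id},\qquad F(\vt,x)=\la Z,\sin(x\cdot u)\ra .
\]
Then $f=b+F$, and the gradient of $F(\cdot,x)$ in the scaling of \eqref{GF} is
\[
Y_x(\vt)=\bigl(Z\cos(x\cdot u)\,x,\ a\otimes\sin(x\cdot u),\ W\sin(x\cdot u)\bigr).
\]
Suppose $\dot\vt=\sum_ic_i(t)Y_{x_i}(\vt)$ with $\sum_i(1+|x_i|)\int|c_i|\le1$. This smallness condition will hold throughout the construction. Gronwall's inequality gives $\|u\|+\|W\|+\|a\|\le C$ and
\begin{equation}\label{apriori}
\|\dot W\|+\|\dot a\|+\|\dot Z\|+\|\dot K\|\le C\sum_i|c_i|,\qquad \|\dot u\|\le C\sum_i|c_i||x_i| .
\end{equation}
By the inequalities of Minkowski and Chebyshev,
\begin{equation}\label{cheb}
\m\Bigl\{j:\sup_{t_0\le t\le t_1}|Z_j(t)-Z_j(t_0)|>z\Bigr\}\le\frac{C}{z^2}\Bigl(\sum_i\int_{t_0}^{t_1}|c_i|\Bigr)^2 .
\end{equation}
These bounds also hold for interpolated Euler schemes, with $c_i$ evaluated at grid times.

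The \emph{pulse} $(x,s)$ is the time-$s$ flow $\Phi^x_s$ of $Y_x$, where $s$ may be negative. A \emph{program} is a deterministic finite sequence of pulses that does not depend on $n$. Along a pulse, with $X_\tau=\sin(x\cdot u(\tau))$,
\begin{equation}\label{ZK}
\dot Z=KX_\tau,\qquad \tfrac{\rd}{\rd\tau}W^\top W=Z\otimes X_\tau+X_\tau\otimes Z,\qquad \tfrac{\rd}{\rd\tau}\|a\|^2=2\la Z,X_\tau\ra .
\end{equation}

Let $\Psi(\zeta,\cdot)$ be the time-$\zeta$ flow of $\dot\phi=\cos\phi$. The pulse $(x,s)$ sends $x\cdot u_j$ to $\Psi(\zeta_j,x\cdot u_j)$, where $\zeta=|x|^2\int_0^sZ\,\rd\tau$ is its \emph{phase time}. The map $\Psi$ is $1$-Lipschitz in $\zeta$, is increasing in $\phi$, and moves each point by less than $\pi$. If $\phi$ has signed distance $\alpha\in(-\pi,\pi)$ from a point of $\pm\frac\pi2+2\pi\mathbb Z$, then
\begin{equation}\label{tan}
\Psi(\zeta,\cdot)\ \text{multiplies}\ \tan(\alpha/2)\ \text{by}\ e^{\mp\zeta}.
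\end{equation}
If $\dot\phi=\dot\zeta\cos\phi+E$ with $\zeta(0)=0$, then differentiating $\Psi(-\zeta,\phi)$ gives
\begin{equation}\label{perturb}
|\phi(t)-\Psi(\zeta(t),\phi_0)|\le e^{2\sup|\zeta|}\Bigl(|\phi(0)-\phi_0|+\int_0^t|E|\Bigr).
\end{equation}

\begin{lemma}\label{stable}
Fix $x$. Consider a sequence of paths, of arbitrary widths, that solve $\dot\vt=c(t)Y_x(\vt)+E(t)$. Assume that the time intervals, $|c|$, $\|W\|$ and $\|a\|$ are uniformly bounded, and let $\tilde\vt$ be states with $|\vt(0)-\tilde\vt|_*+\int|E|_*\to0$. Then
\[
\sup_t|\vt(t)-\Phi^x_{I(t)}\tilde\vt|_*\to0,\qquad\text{where } I(t)=\int_0^tc .
\]
\end{lemma}

We use the Master Theorem for tensor programs in the following form.

\begin{theorem}[{\cite[Theorem 7.4]{YH}; see also \cite{Y}}]\label{TP}
Starting from $a(0)$ and the three components of $u(0)$, apply a fixed finite sequence of the following operations: multiply a vector by $W(0)$ or $W(0)^\top$; apply a pseudo-Lipschitz function coordinatewise to earlier vectors and scalars; average the coordinates of a vector. Then every scalar so obtained converges almost surely to a constant as $n\to\infty$.
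\end{theorem}

\begin{lemma}\label{LLN}
After any program, the empirical law of $(u_j(0),u_j,Z_j)_{j\le n}$ converges weakly in probability to a deterministic law. Moreover $F(\vt,x)$ converges in probability to a deterministic function of $x$, uniformly on bounded sets.
\end{lemma}

The last lemma says that a rare set of neurons exerts a field on almost all others.

\begin{lemma}\label{spread}
Let $Q$ be large and $\varepsilon\in[Q^{-600},1]$. Let $S,S'$ be sets determined by $u(0)$ such that w.h.p.\ $\m(S)\le\varepsilon$ and $\m(S')\le e^{-Q}$. Then w.h.p.\ every $X\ne0$ supported in $S'$ satisfies
\[
\m\bigl\{j\in S:|(W(0)^\top W(0)X)_j|\le2Q^{-4}\|X\|\bigr\}\le6Q^{-4}\varepsilon .
\]
\end{lemma}

\section{A cascade of pulses}\label{s-cascade}

Level $k\ge0$ of the cascade has a large parameter $Q_k$. Put
\[
s_k=Q_k^{-210},\qquad\delta_k=\exp(-Q_k^{72}),\qquad
(\lambda_k,M_k,\varepsilon_k)=\begin{cases}(Q_0^{149},1,1),&k=0,\\(1,Q_k^{298},Q_k^{-600}),&k\ge1.\end{cases}
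\]
In both cases
\begin{equation}\label{scales}
\lambda_k^2s_kM_k=Q_k^{88},\qquad(\lambda_ks_k)^3\le Q_k^{-20}\varepsilon_k/\lambda_k .
\end{equation}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Put $\nu_k=e_2$ for even $k$ and $\nu_k=e_3$ for odd $k$. Let $S_0=\{1,\dots,n\}$, and for $k\ge1$ let
\[
S_k=\bigl\{j:|e_1\cdot u_j(0)|\ge\sqrt{1200\log Q_k}\bigr\}.
\]
Then $\m(S_k)\le\varepsilon_k$ w.h.p. In all probabilistic statements the level is fixed before $n\to\infty$.

\begin{proposition}\label{cascade}
For every sufficiently large $Q_0$ there are numbers $Q_k$ with
\[
\exp(Q_k^{47})\le Q_{k+1}\le\exp(Q_k^{48}),
\]
signs $\varsigma_k$ and programs $\cP_k$ with the following properties. Here $\vt_k$ denotes the state after $\cP_0,\dots,\cP_{k-1}$.
\begin{enumerate}
\item[(a)] $\cP_k$ has at most four \emph{long} pulses, with $|s|\le s_k$, and at most $3Q_k^{48}$ \emph{short} pulses, with $|s|\le\delta_k$. For $k\ge1$ its first pulse is $(\nu_k,\varsigma_ks_k)$. All other pulses have inputs $\xi e_1$ with $Q_k^{-72}\le\xi\le\lambda_k$.
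\item[(b)] W.h.p., $\m\{j\in S_k:|Z_j|\ge M_k\}\ge Q_k^{-3}\varepsilon_k$ in the state $\vt_k$.
\item[(c)] For $k\ge1$, w.h.p.\ there is a set $B_k$ of mass at least $Q_k^{-605}$ on which, in the state $\vt_{k+1}$,
\[
|Z_j|\ge M_k/4,\qquad\operatorname{dist}\bigl(\nu_k\cdot u_j,\ \varsigma_k\sgn(Z_j)\tfrac\pi2+2\pi\mathbb Z\bigr)\le e^{-0.8s_k|Z_j|}.
\]
\end{enumerate}
\end{proposition}

The proof is in Subsection~\ref{p-cascade}. By (b), the third absolute moment of the limiting law of $Z$ in the state $\vt_k$ tends to infinity with $k$, although the total duration of all pulses is finite.

Number the pulses of $\cP_0,\cP_1,\dots$ consecutively. Let $\bar F_i$ be the limit of $F$ after the first $i$ pulses, given by Lemma~\ref{LLN}. By \eqref{apriori}, $\bar F_*=\lim_i\bar F_i$ exists. For $k\ge1$ let $\bar F^\circ_k$ be the limit of $F$ in the reference state
\[
\vt_k^\circ=\Phi^{\nu_k}_{-\varsigma_ks_k/2}\,\vt_{k+1}.
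\]

\section{The data distribution}\label{s-data}

Let $\omega=(\sigma_k,h_k)_{k\ge1}$ range over $\Omega=(\{\pm1\}^2)^{\mathbb N}$, with the uniform product measure. Put $\sigma_0=1$, $h_0=0$, and
\[
\mu_k=Q_k^{-520},\qquad z_k=s_{k+1}(\nu_k+\sigma_k\nu_{k+1}).
\]
We use an ordered list of \emph{instructions}. The \emph{forward} instructions come first, one for each pulse of $\cP_0,\cP_1,\dots$. They are followed by the \emph{return} instructions
\[
\dots,\ \mathrm{read}_2,\ \mathrm{amplify}_2,\ \mathrm{read}_1,\ \mathrm{amplify}_1 .
\]
Instruction $i$ has an input $x_i$, a width $w_i$, a weight $p_i$ and a target $\theta_i$:
\[
\begin{array}{l|c|c|c|c}
 &x_i&w_i&p_iw_i&\theta_i\\\hline
\text{long pulse of }\cP_0&\text{its input}&Q_0^{100}&s_0&\text{see below}\\
\text{long pulse of }\cP_k,\ k\ge1&\text{its input}&1/\log Q_k&s_k&\text{see below}\\
\text{short pulse of }\cP_k&\text{its input}&Q_k^{-50}&\delta_k&\text{see below}\\
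\mathrm{read}_k&z_k&1/\log Q_k&\delta_k&\bar F^\circ_{k+1}(z_k)+h_k\mu_{k+1}\\
\mathrm{amplify}_k&\nu_k&1/\log Q_k&s_k&\bar F_*(\nu_k)-\varsigma_k\alpha_*w_i/8
\end{array}
\]
Here $\alpha_*=1-4\sum_{i\text{ forward}}p_i$. We have
\begin{equation}\label{sums}
\sum_ip_i\le CQ_0^{-310},\qquad\sum_iw_i\le CQ_0^{100},\qquad\sum_ip_iw_i^{-m}<\infty\ \text{ for all }m\ge0 .
\end{equation}
Place the \emph{windows} $[y_i-10w_i,y_i+10w_i]$ side by side, by setting $y_i=10w_i+20\sum_{l<i}w_l$. The forward windows accumulate at a point $b_*$ from the left, and the return windows accumulate at $b_*$ from the right. Put $T=40\sum_iw_i$.

Let $\xi$ have a smooth density supported in $[-1,1]$, with distribution function $G$. The measure $\rho_\omega$ gives mass $p_i$ to the law of each of the pairs
\[
(x_i,\ y_i+\theta_i+w_i\xi)\qquad\text{and}\qquad(-x_i,\ y_i-\theta_i+w_i\xi),
\]
and the remaining mass to the law of $(0,T+2+\xi)$. Put
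\[
D_i=F(\vt,x_i)-\theta_i,\qquad G_i^\pm=G\bigl((b-y_i\pm D_i)/w_i\bigr).
\]
Since $F$ is odd in $x$ and $b(t)\le t$, the flow \eqref{GF} on $[0,T]$ reads
\begin{equation}\label{system}
\dot b=1-2\sum_ip_i(G_i^++G_i^-),\qquad\dot\vt=\sum_ic_iY_{x_i}(\vt),\qquad c_i=2p_i(G_i^--G_i^+).
\end{equation}
As $|c_i|\le2p_i$ and $|x_i|\le\lambda_0$, the bounds \eqref{sums} and \eqref{apriori} give
\begin{equation}\label{speed}
\tfrac12\le\dot b\le1,\qquad|\partial_tF(\vt,x)|\le C\lambda_0^2\sum_ip_i\le\tfrac1{100}\quad\text{for }|x|\le\lambda_0 .
\end{equation}

The same bounds hold for gradient descent. Its interpolation solves \eqref{system} up to errors that are $O(\eta)$ in $|\cdot|$ and $|\cdot|_*$, uniformly in $n$ and $\omega$. Indeed $\sum p_i/w_i<\infty$, and the increment of $Z\cos(x\cdot u)$ over one step is $O(\eta)$ in $\|\cdot\|_1$ by the Cauchy--Schwarz inequality. From now on we treat $\eta=0$ and $\eta>0$ together, and all $o(1)$ terms are uniform in $\omega$.

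Call instruction $i$ \emph{pending} if $b-y_i+|D_i|\le-w_i$, and \emph{finished} if $b-y_i-|D_i|\ge w_i$. In these cases $G_i^\pm=0$ and $G_i^\pm=1$ respectively, so $c_i=0$. By \eqref{speed}, both $b+D_i$ and $b-D_i$ increase. Hence a pending instruction was pending at all earlier times, and a finished one stays finished.

Suppose that, while $b$ crosses window $i$, the sign of $D_i$ is constant, $d_1\le|D_i|\le d_2\le9w_i$, and $\alpha_1\le\dot b\le\alpha_2$. Since $\int_\R[G(\frac{y+d}w)-G(\frac{y-d}w)]\rd y=2d$, the integral over the crossing satisfies
\begin{equation}\label{area}
4p_id_1/\alpha_2\le-\sgn(D_i)\int c_i\,\rd t\le4p_id_2/\alpha_1 .
\end{equation}

\begin{proposition}\label{execute}
The forward targets can be chosen independently of $\omega$, with $|\theta_i-\bar F_{i-1}(x_i)|\le2w_i$, so that the following holds for each fixed window, w.h.p.\ for all $\omega$.
\begin{enumerate}
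\item[(a)] When $b$ is at an endpoint of the window, all instructions to the left of $b$ are finished and all those to the right are pending.
\item[(b)] If it is the $i$-th forward window, the state at its right endpoint is within $o(1)$ in $|\cdot|_*$ of the state after the first $i$ pulses.
\end{enumerate}
\end{proposition}

The proof is in Subsection~\ref{p-execute}. This completes the definition of $\rho_\omega$.

\section{Non-existence of the mean field limit}\label{s-main}

For $k\ge0$ let $\Lambda_k$ be the value of
\[
F(\vt,z_k)-\bar F_{k+1}^\circ(z_k)-h_k\mu_{k+1}
\]
when $b$ enters the window of $\mathrm{read}_k$; for $k=0$ take its value at time $T$. We call level $k$ \emph{decided} if $|\Lambda_k|\ge\mu_{k+1}$.

\begin{proposition}\label{return}
Fix $k\ge1$. W.h.p., for every $\omega$ for which level $k$ is decided, level $k-1$ is decided and $\sgn\Lambda_{k-1}=-\sigma_{k-1}\sgn\Lambda_k$.
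\end{proposition}

\begin{theorem}\label{main}
The measures $\rho_\omega$ are supported in a common compact subset of $\R^3\times\R$. Their risks have the form $\sum_l\ell_l(f(x'_l))$, where each $\ell_l$ is smooth and convex and $\sum_l\|\ell_l^{(m)}\|_\infty<\infty$ for all $m\ge1$. There is $T_*\in(0,T)$ such that the following holds.
\begin{enumerate}
\item[(i)] For all $\omega$, $x$, $t\ge0$ and $\eta>0$, the output $f^{n,\eta}(t,x)$ converges in probability to a constant $f^{\infty,\eta}(t,x)$ as $n\to\infty$. If $t<T_*$, it also converges in probability to a constant as $(n,\eta)\to(\infty,0)$ with $\eta\ge0$.
\item[(ii)] Let $n_m\to\infty$ and $0\le\eta_m\to0$ be any sequences. For almost every $\omega$,
\[
f^{n_m,\eta_m}(T,z_0)-f^{n_m,\eta_m}(T,0)
\]
does not converge in probability to a constant. In particular, for almost every $\omega$ the gradient flow has no deterministic infinite-width limit at time $T$.
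\item[(iii)] For almost every $\omega$, $f^{\infty,\eta}(T,z_0)-f^{\infty,\eta}(T,0)$ has no limit as $\eta\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The kink of the absolute value plays no role. Let $\pi_l$ be the mass of the $l$-th component of $\rho_\omega$. Give the pair $(x_l',l)$ a probability $q_l$ proportional to $\sqrt{\pi_l}$, and put $\ell(z,y)=\sum_l\chi(y-l)\ell_l(z)/q_l$, where $\chi\ge0$ is a smooth bump supported in $(-\frac12,\frac12)$ with $\chi(0)=1$. The risk is unchanged. The loss $\ell$ is smooth, is convex in $z$, and has bounded $z$-derivatives of every positive order. So the example satisfies the assumptions on loss and data in \cite[Section 2]{CCFF}.
\end{remark}

\section{Proofs of main results}\label{s-proofs}

\subsection{Proof of Proposition~\ref{cascade}}\label{p-cascade}
For $k=0$, (b) holds because the empirical law of $Z(0)$ tends to $\mathcal N(0,1)$. Assume (b) at level $k$. We construct $\cP_k$ and $Q_{k+1}$, dropping the index $k$ from the parameters.

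\smallskip
\noindent\emph{Step 1. The first pulse and (c).} Let $k\ge1$ and $v=\nu_k\cdot u$. For some sign $\varsigma_k$, the limit law in the state $\vt_k$ gives mass at least $Q^{-603}/2$ to the closed set $\{|Z|\ge M,\ \varsigma_kZ\sin v\ge0\}$. Hence w.h.p.\ the open conditions $|Z_j|>M/2$ and $\varsigma_k\sgn(Z_j)\sin v_j>-\frac12$ hold on a set of mass at least $Q^{-604}$.

Apply $(\nu_k,\varsigma_ks)$. The rest of $\cP_k$ will not move $v$. Discard the neurons whose $Z_j$ varies by more than $M/100$ during $\cP_k$; by \eqref{cheb} they have mass at most $Cs^2/M^2$. The others start within $2\pi/3$ of the point named in (c), and their phase times have modulus at least $0.9s|Z_j|$. So \eqref{tan} gives (c).

All further pulses are parallel to $e_1$, and in the rest of this proof $u$ stands for $e_1\cdot u$. We first allow the pulses to depend on the sample, within a finite list, and remove this dependence in Step 7.

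\smallskip
\noindent\emph{Step 2. Contraction.} Choose a sign $\varsigma$ such that $\varsigma Z_j\sin(\lambda u_j)\ge0$ for at least half of the neurons in (b), with $Z$ taken in the state $\vt_k$. Call this set $B$. Apply $(\lambda e_1,\varsigma s)$, and write $u,Z,K$ for the resulting values.

We shall compare two continuations, marked $\pm$. Remove from $B$ the neurons whose $Z_j$ leaves the interval of radius $M/2$ around its value in $\vt_k$ in either continuation. This costs mass at most $Cs^2/M^2\le Q^{-4}\varepsilon$. By \eqref{tan} and \eqref{scales}, for each $j\in B$,
\begin{equation}\label{contracted}
|\lambda u_j-\phi_j|\le2\exp(-Q^{88}/2),
\end{equation}
where $\phi_j\in\frac\pi2+\pi\mathbb Z$ is attracting for neuron $j$ under this pulse.

A pulse with input $\xi e_1$ moves each $u_j$ by at most $\pi/\xi$. Summing over all pulses so far and using (a), we get $|u_j-u_j(0)|\le Q$ for every $j$.

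\smallskip
\noindent\emph{Step 3. A vector concentrated on rare neurons.} Put $R=Q^{24}$ and $L=R^3$, so that $\delta=e^{-R^3}$. Fix $\lceil Q^{10}\rceil$ odd integers $N$ such that the numbers $r=\sqrt{2N}$ lie in $[R,2R]$ and are more than $2Q^{13}$ apart. The corresponding sets
\[
J=\bigl\{j:\bigl||u_j(0)|-r\bigr|\le Q^{13}\bigr\}
\]
are disjoint. As $\|Z(\tau)\|\le C$, we can choose $N$ so that
\begin{equation}\label{pigeon}
\int\|Z(\tau)1_J\|\,\rd\tau\le CQ^{-5},
\end{equation}
where the integral runs over all pulses applied so far. Define
\[
U(y)=\sin(y/L),\qquad V=U^N,\qquad X=V(u),\qquad g=KX .
\]
The neurons with $r+Q\le|u_j(0)|\le r+Q+1$ have $|X_j|\ge\frac12(r/L)^N$. Therefore w.h.p.
\begin{equation}\label{Xlow}
\|X\|\ge(r/L)^Ne^{-r^2/4-CRQ}\ge\delta^{1/2}.
\end{equation}
On the other hand, $(y/r)^N\le e^{r(y-r)/2}$ for $y\ge0$, so
\[
|X_j|\le(r/L)^N\exp\bigl(r(|u_j(0)|+Q-r)/2\bigr).
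\]
The law of large numbers for $u(0)$ now gives $\|X1_{J^c}\|^2\le e^{CRQ-Q^{26}/2}\|X\|^2$ w.h.p. Since $RQ=Q^{25}$ and $\m(J)\le e^{-R}$, it follows that
\begin{equation}\label{Xloc}
\|X1_{J^c}\|+\|X\|_1\le e^{-Q}\|X\|,\qquad\max_{j\in J}|X_j|\le e^{r^2/4+CQ^{37}}\|X\| .
\end{equation}

Integrating \eqref{ZK} over the past pulses, each with the sign of its duration, yields
\[
g=W(0)^\top W(0)X+\|a\|^2X+\int\pm\bigl(\la X_\tau,X\ra Z(\tau)+\la Z(\tau),X\ra X_\tau\bigr)\rd\tau .
\]
Recall that $|X_\tau|\le1$. By \eqref{pigeon} and \eqref{Xloc}, the last term of the integrand contributes at most $CQ^{-5}\|X\|$ to each coordinate. Outside $J$, the other terms add up to $W(0)^\top W(0)(X1_J)$ plus a vector of norm at most $Ce^{-Q}\|X\|$. Lemma~\ref{spread}, with $S=S_k$ and $S'=\{|u_j(0)|\ge R/2\}$, shows that $|g_j|\ge Q^{-4}\|X\|$ on $S_k$ outside a set of mass $7Q^{-4}\varepsilon$. Remove this set from $B$.

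\smallskip
\noindent\emph{Step 4. A commutator.} Since $N$ is odd, $V(y)=\sum_m\beta_m\sin(my/L)$, summed over odd $m\le N$, with $\sum|\beta_m|=1$. Let $\Pi$ be the program with pulses $(me_1/L,\delta\beta_m)$. In the continuation $\pm$ apply, in this order,
\[
(e_1/L,\mp\delta),\qquad\Pi,\qquad(e_1/L,\pm\delta),\qquad\Pi^{-1}.
\]
These are $N+3$ short pulses. Along them $\dot u=Z\,V_\tau'(u)$ and $\dot Z=K\,V_\tau(u)$ for $0\le\tau\le4\delta$, where $V_\tau$ is a signed sine of frequency at most one. With $u,Z,K$ again denoting the values at $\tau=0$, put
\[
H=1+|Z|+|KU(u)|+\delta^{-1}\int|\dot Z(\tau)|\,\rd\tau+\delta^{-2}\int|\dot Z(\tau)-KV_\tau(u)|\,\rd\tau .
\]
By \eqref{apriori}, $\|H\|\le C$. Define the bilinear map
\[
\Gamma(V_1,V_2)=V_1'(u)\,KV_2(u)+Z^2V_1''(u)V_2'(u).
\]
Taylor's formula gives, in each coordinate,
\[
\dot u(\tau)=ZV_\tau'(u)+\int_0^\tau\Gamma(V_\tau,V_{\tau'})\,\rd\tau'+O(\delta^2H^3).
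\]
Integrate in $\tau$. The first term contributes zero. Pairs $\tau'<\tau$ lying in the same one of the four blocks contribute $\delta^2(\Gamma(U,U)+\Gamma(V,V))$, because $\Pi^{-1}$ reverses the order of $\Pi$. Pairs in different blocks contribute the negative of this, plus $\pm\delta^2(\Gamma(U,V)-\Gamma(V,U))$. The final positions $u^\pm$ thus satisfy
\[
u^\pm-u=\pm\delta^2\bigl(\Gamma(U,V)-\Gamma(V,U)\bigr)+O(\delta^3H^3).
\]

Call $j$ \emph{regular} if $|u_j(0)|\le Q$ and $H_j\le e^Q$ in both continuations. The other neurons have mass at most $e^{-Q}$ w.h.p. After removing them from $B$ we still have $\m(B)\ge Q^{-3}\varepsilon/3$. For regular $j$, \eqref{Xlow} gives
\[
|V'(u_j)|,\ |V''(u_j)|\le(2Q/L)^{N-2}\le e^{-R^2}\|X\|,
\]
and hence
\[
u_j^\pm-u_j=\pm\delta^2\bigl(U'(u_j)g_j+O(e^{-R}\|X\|)\bigr).
\]
Since $U'\ge1/(2L)$ on $[-3Q,3Q]$, every regular $j$ with $|g_j|\ge e^{-Q}\|X\|$ satisfies
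\begin{equation}\label{kick}
\delta^3\le\pm\sgn(g_j)(u_j^\pm-u_j)\le1/\lambda .
\end{equation}

\smallskip
\noindent\emph{Step 5. Expansion.} Apply $(\lambda e_1,-\varsigma s)$. Let $\zeta^\pm$ be the phase times and $\hat u^\pm=\lambda^{-1}\Psi(\zeta^\pm,\lambda u^\pm)$ the resulting positions. During this pulse, \eqref{apriori} shows that the two continuations differ by at most $Cs$ in $K$ and by at most $C\lambda^2s$ in $\sin(\lambda u)$. By \eqref{ZK} they differ by at most $C\lambda^2s^2$ in $Z$. Hence $\|\zeta^+-\zeta^-\|\le C\lambda^4s^3$, and
\[
\bar u=\lambda^{-1}\Psi(\zeta^+,\lambda u^-)\qquad\text{satisfies}\qquad\|\bar u-\hat u^-\|\le C(\lambda s)^3 .
\]
As $\Psi(\zeta,\cdot)$ is increasing, $g_j(U(\hat u_j^+)-U(\bar u_j))\ge0$ whenever \eqref{kick} applies. The remaining neurons contribute at most $Ce^{-Q/2}\|X\|$ in absolute value to $\la g,U(\hat u^+)-U(\bar u)\ra$.

Let $j\in B$. By \eqref{contracted} and \eqref{kick}, the phases $\lambda u_j^\pm$ lie on opposite sides of $\phi_j$, at distances in $[\delta^3/2,2]$. The point $\phi_j$ is now repelling, and $|\zeta_j^+|\ge Q^{88}/2$. So \eqref{tan} gives $|\hat u_j^+-\bar u_j|\ge2/\lambda$. Using \eqref{scales} we obtain
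\begin{equation}\label{signal}
\frac{\la g,U(\hat u^+)-U(\hat u^-)\ra}{\|X\|}\ge\frac{Q^{-7}\varepsilon}{3\lambda L}-\frac{C(\lambda s)^3}L-Ce^{-Q/2}\ge Q^{-700}.
\end{equation}

\smallskip
\noindent\emph{Step 6. Sending the field back.} Apply $(e_1/L,Q^{-701})$. We claim that in one of the continuations, at some moment from the end of Step 2 onwards,
\begin{equation}\label{goal}
|\la Z(\tau),X\ra|\ge Q^{-1500}\|X\| .
\end{equation}
Suppose not. Then \eqref{ZK} and \eqref{Xloc} give $|\la p,(K(\tau)-K)X\ra|\le CQ^{-1500}\|X\|$ for every $p\in[-1,1]^n$. During the last pulse, $\frac{\rd}{\rd\tau}\la Z(\tau),X\ra=\la U(u(\tau)),K(\tau)X\ra$. So this pulse changes $\la Z(\tau),X\ra$ by
\[
Q^{-701}\la U(\hat u^\pm),g\ra+O(Q^{-1402}\|X\|).
\]
By \eqref{signal}, the two changes differ by at least $\frac12Q^{-1401}\|X\|$. But each has modulus at most $2Q^{-1500}\|X\|$, a contradiction.

\smallskip
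\noindent\emph{Step 7. A deterministic choice.} Since $Z(\tau)$ is Lipschitz, \eqref{goal} holds with an extra factor $\frac12$ at some point of a finite time grid that does not depend on $n$. Stop the program there. Put $Q'=\exp((r-Q^{13})^2/1200)$, which lies in $[\exp(Q^{47}),\exp(Q^{48})]$, and let $S''=\{|u_j(0)|\ge r-Q^{13}\}\supseteq J$. By \eqref{Xloc}, the final state satisfies
\[
Q'^{\,301}\|Z1_{S''}\|_1\ge Q'^{\,301}e^{-r^2/4-CQ^{37}}\ge2 .
\]
There are finitely many candidates for $\varsigma$, $N$, the continuation and the stopping time, and w.h.p.\ the left side is at least $2$ for one of them. For each fixed candidate the left side converges in probability, by Lemma~\ref{LLN} and $\|Z\|\le C$. So for some fixed candidate it is at least $1$ w.h.p.

This candidate defines $\cP_k$ and $Q_{k+1}=Q'$, and then $S_{k+1}=S''$. By the Cauchy--Schwarz inequality, w.h.p.
\[
Q_{k+1}^{-301}\le M_{k+1}\varepsilon_{k+1}+C\,\m\{j\in S_{k+1}:|Z_j|\ge M_{k+1}\}^{1/2}.
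\]
As $M_{k+1}\varepsilon_{k+1}=Q_{k+1}^{-302}$, this gives (b) at level $k+1$. Part (a) holds by construction. \qed

\subsection{Proof of Proposition~\ref{execute}}\label{p-execute}
\emph{Step 1. The targets.} Let $(x_i,s)$ be the $i$-th pulse, so that $|s|\le p_iw_i$. For $|I|\le80p_iw_i$, let $\varphi(I)$ be the limit of $F(\cdot,x_i)$ after the first $i-1$ pulses followed by $(x_i,I)$. By \eqref{apriori} the convergence is uniform in $I$, and $\varphi$ is $C\lambda_0^2$-Lipschitz. Consider the planar system
\begin{equation}\label{planar}
\dot b=1-4\sum_{l<i}p_l-2p_i(G_i^++G_i^-),\qquad\dot I=2p_i(G_i^--G_i^+),
\end{equation}
with $D_i=\varphi(I)-\theta_i$. Start it with $I=0$ at the left end of window $i$ and stop it at the right end. As in \eqref{speed}, $D_i$ changes by at most $0.4w_i$.

The final value of $I$ is continuous in $\theta_i$. For $\theta_i=\varphi(0)\pm2w_i$ it satisfies $\pm I\ge6p_iw_i$, by \eqref{area}. We fix $\theta_i$ between these two values so that the final value equals $s$.

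\smallskip
\noindent\emph{Step 2. Forward windows.} Let $\bar b$ be the right endpoint of forward window $i$, with $\bar b=0$ for $i=0$. For $|x|\le\lambda_0$ we have $|\bar F_m(x)-\bar F_{m-1}(x)|\le C\lambda_0^2p_mw_m\le w_m$. So every later instruction $l$, forward or return, satisfies
\begin{equation}\label{margin}
|\theta_l-\bar F_i(x_l)|+w_l\le3w_l+\sum_{i<m<l}w_m\le0.3(y_l-\bar b),\qquad y_l-\bar b\ge10w_{i+1}.
\end{equation}
With $i=0$, this shows that w.h.p.\ all instructions are pending at time $0$.

Assume the claims hold at the left endpoint of window $i$. Continue the dynamics with $G_l^\pm$ replaced by $0$ for all $l>i$. By Lemma~\ref{stable}, $F(\vt,x_i)=\varphi(I)+o(1)$ with $I=\int c_i$. By Gronwall's inequality, $(b,I)$ converges to the solution of \eqref{planar}. At $b=\bar b$ we therefore have (b), and instruction $i$ is finished because $|D_i|\le2.4w_i+o(1)$.

By \eqref{margin}, all later instructions are pending at that time. The bounds \eqref{speed} hold for the modified dynamics, so these instructions were pending throughout. Hence the modification changed nothing.

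\smallskip
\noindent\emph{Step 3. Return windows.} By Step 2 and \eqref{speed}, $\sup_{|x|\le1}|F(\vt,x)-\bar F_*(x)|=o(1)$ when $b=b_*$. The instructions of level $0$ are already finished then. Every other instruction satisfies $|\theta_l-\bar F_*(x_l)|\le3w_l$, since the pulses of levels $\ge k$ have total duration at most $Cs_k$.

Let $\bar b$ be an endpoint of a return window, and let $w$ be the width of the window immediately to its left. Then $\bar b-b_*\le41w$ and $|\bar b-y_l|\ge10\max(w,w_l)$ for all $l$. By \eqref{speed}, at $b=\bar b$ every instruction of level at least one satisfies
\[
|D_l|+w_l\le4w_l+w+o(1)<|\bar b-y_l| .
\]
This proves (a). \qed

\subsection{Proof of Proposition~\ref{return}}
Write $Q=Q_k$, $P=Q_{k+1}$, $s=s_k$, $\delta=\delta_k$ and $v=\nu_k\cdot u$. A star marks values in the state $\vt_{k+1}$. Note that $P$ exceeds $e^Q$ and that $1/\delta$ exceeds $P^{1000}$.

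We distinguish three periods. Period A lasts from the first window of $\cP_{k+1}$ until $b$ enters the window of $\mathrm{read}_k$. Periods B and C are the crossings of the windows of $\mathrm{read}_k$ and $\mathrm{amplify}_k$. By Proposition~\ref{execute}, period A starts within $o(1)$ of $\vt_{k+1}$ and involves only instructions of levels greater than $k$. In each of B and C only the named instruction acts.

\smallskip
\noindent\emph{Step 1. Periods A and B.} Over these periods $\sum_i\int|c_i|\le P^{-200}$. Call $j$ \emph{good} if
\begin{itemize}
\item $|u_j(0)|\le Q$ and $|Z_j^*|\le P$;
\item $|Z_j(t)-Z_j^*|\le P^{-2}$ throughout A and B;
\item the initial error $|u_j-u_j^*|$ plus the integral of the modulus of the Euler error in $\dot u_j$ is at most $\delta^3$.
\end{itemize}
By \eqref{cheb} and Markov's inequality, w.h.p.\ the other neurons have mass at most $e^{-Q}$, for every $\omega$. For good $j$, the $e_2$- and $e_3$-coordinates of $u_j^*$ are at most $Q+\pi$ in modulus. During A and B they stay within $P^{-198}$ of these values.

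In period A, the coordinate $v$ is moved only by instructions with input $\nu_k$ and by the instructions $\mathrm{read}_l$ with $l>k$. The latter have $\sum\int|c_i|\le\delta^4$. By \eqref{perturb}, a good neuron ends period A at
\[
v_j=\Psi(\zeta_j^A,v_j^*)+O(\delta^3),\qquad|\zeta_j^A|\le P^{-198}.
\]

Let $\kappa=\int c_i$ over period B. Then $|\kappa|\le80\delta$, and $D_i$ changes by at most $C\delta+o(1)\le\mu_{k+1}/2$. As level $k$ is decided, $c_i$ never changes sign. By \eqref{area},
\[
\sgn\kappa=-\sgn\Lambda_k,\qquad|\kappa|\ge\delta P^{-520}.
\]
In this period $\dot v_j=c_iZ_js_{k+1}\cos(z_k\cdot u_j)$ up to the Euler error, and the cosine lies in $[\frac12,1]$ for good $j$. So a good neuron ends period B at
\begin{equation}\label{gamma}
v_j=\Psi(\zeta_j^A,v_j^*)+\gamma_j,\qquad|\gamma_j|\le\delta^{1/2},
\end{equation}
where $\sgn(\kappa Z_j^*)\gamma_j\ge\delta^2$ whenever $|Z_j^*|\ge1/P$.

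\smallskip
\noindent\emph{Step 2. Period C.} By \eqref{apriori}, in this period
\[
D_i=\varsigma_k\alpha_*w_i/8+O(s)+o(1),\qquad\dot b=\alpha_*+O(s\log Q)+o(1).
\]
Hence \eqref{area} gives $I:=\int c_i=-\varsigma_ks/2+O(s^2\log Q)$ w.h.p. By Lemma~\ref{stable} we may replace period C by the pulse $(\nu_k,I)$, at the cost of $o(1)$ in $F$. Let $\vt^f$ be the resulting state and $\zeta^C$ the phase time. Let $\zeta^\circ$ be the phase time of the pulse that leads from $\vt_{k+1}$ to $\vt^\circ=\vt_k^\circ$.

Along both pulses, \eqref{ZK} and \eqref{apriori} give $Z(\tau)=Z^*+\tau K^*\sin v^*+O(s^2)$ in $\|\cdot\|$. Therefore
\begin{equation}\label{close}
\|Z^f-Z^\circ\|+\|\zeta^C-\zeta^\circ\|\le Cs^2\log Q .
\end{equation}
Put $d_j=0$ if $j$ is not good, and otherwise
\[
d_j=\Psi\bigl(\zeta_j^C,\Psi(\zeta_j^A,v_j^*)+\gamma_j\bigr)-\Psi(\zeta_j^C+\zeta_j^A,v_j^*).
\]
Then $d_j$ has the sign of $\gamma_j$, and $\|d\|\le2\|\zeta^C\|+\delta^{1/2}\le Cs$. For good $j$, \eqref{gamma} gives
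\begin{equation}\label{vd}
|v_j^f-v_j^\circ-d_j|\le|\zeta_j^C+\zeta_j^A-\zeta_j^\circ| .
\end{equation}

Consider the good $j\in B_k$ whose $Z_j$ varies by at most $M_k/100$ along the pulse $(\nu_k,I)$. By \eqref{cheb} they have mass at least $Q^{-605}/2$. For them,
\[
0.4s|Z_j^*|\le|\zeta_j^C|\le0.6s|Z_j^*|,\qquad s|Z_j^*|\ge Q^{88}/4,
\]
and the point in Proposition~\ref{cascade}(c) is repelling. By \eqref{tan}, the second term of $d_j$ stays within $Ce^{-0.2s|Z_j^*|}$ of that point. The first term ends at distance at least $2$ from it, because $|\gamma_j|\ge\delta^2=\exp(-2Q^{72})$. Thus $|d_j|\ge1$ for these neurons.

\smallskip
\noindent\emph{Step 3. The output.} Let $z=z_{k-1}=s(\nu_{k-1}+\sigma_{k-1}\nu_k)$. We have
\[
F(\vt^f,z)-F(\vt^\circ,z)=\la Z^f-Z^\circ,\sin(z\cdot u^f)\ra+\la Z^\circ,\sin(z\cdot u^f)-\sin(z\cdot u^\circ)\ra .
\]
The first term is $O(s^3\log Q)$ by \eqref{close}, since $\|\sin(z\cdot u^f)\|\le Cs$. In the second term, the neurons that are not good contribute $O(e^{-Q/2})$. To the good ones we apply the mean value theorem, \eqref{close}, \eqref{vd} and $\|Z^\circ-Z^*\|\,\|d\|\le Cs^2$. This gives $\chi\in[\frac12,1]^n$ with
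\[
F(\vt^f,z)-F(\vt^\circ,z)=\sigma_{k-1}s\la Z^*,\chi d\ra+O(s^3\log Q).
\]
All terms of $\la Z^*,\chi d\ra$ with $|Z_j^*|\ge1/P$ vanish or have the sign of $\kappa$, and the others contribute $O(1/P)$. By Step 2,
\[
\sigma_{k-1}\sgn(\kappa)\bigl(F(\vt^f,z)-F(\vt^\circ,z)\bigr)\ge\tfrac1{16}Q^{-517}-CQ^{-630}\log Q\ge3\mu_k .
\]
Finally $F(\vt^\circ,z)=\bar F_k^\circ(z)+o(1)$ and $|h_{k-1}|\le1$. So $\sigma_{k-1}\sgn(\kappa)\Lambda_{k-1}\ge\mu_k$, which is the claim. For $k=1$ we also use that $b$ leaves the last window by time $T$, and that $\vt$ changes by only $o(1)$ afterwards. \qed

\subsection{Proof of Theorem~\ref{main}}
The claims about the support and the risk follow from the construction and \eqref{sums}.

(i) Fix $\eta>0$. If the risk is truncated to finitely many terms, then $W-W(0)$ is a finite sum of matrices $p\otimes q$ after each step, and Theorem~\ref{TP} gives convergence of the outputs. On sets where $W$ and $a$ are bounded, one Euler step is uniformly continuous for $|b|+|\vt|_*$, uniformly in $n$. Truncation changes it by at most a constant times the discarded mass. So the outputs for the full risk converge as well.

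The proof of Proposition~\ref{execute} shows that the times at which $b$ leaves the forward windows converge to deterministic times. These increase to a limit $T_*\le2b_*<T$. In each forward window $(b,I)$ converges to the solution of \eqref{planar}. Lemmas~\ref{stable} and~\ref{LLN} then give convergence of $f^{n,\eta}(t,x)$ for $t<T_*$.

(ii) Take $\omega$ random and independent of the initialization, and fix $k'>k\ge1$. Condition on an initialization for which Propositions~\ref{execute} and~\ref{return} hold for the return windows of all levels up to $k'$.

Let $l\le k'$. Until $b$ enters the window of $\mathrm{read}_l$, the instructions $\mathrm{read}_1,\dots,\mathrm{read}_l$ are pending. So up to that time the trajectory depends only on $(\sigma_j,h_j)_{j>l}$. Given these and $\sigma_l$, the two possible values of $\Lambda_l$ differ by $2\mu_{l+1}$. Hence at least one value of $h_l$ makes level $l$ decided. Revealing $h_{k'},h_{k'-1},\dots$ in turn, we see that with probability at least $1-2^{k-k'}$ some level in $(k,k']$ is decided.

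In that case Proposition~\ref{return} shows that all lower levels are decided, and
\[
\sgn\Lambda_0=(-1)^{k+1}\sigma_1\cdots\sigma_k\sgn\Lambda_{k+1}.
\]
Neither this event nor $\Lambda_{k+1}$ depends on $\sigma_k$.

Let $O_m=\sgn\Lambda_0$ for $(n,\eta)=(n_m,\eta_m)$. As $k'$ was arbitrary, the following holds for each $k\ge1$ with probability tending to one as $m\to\infty$: we have $|\Lambda_0|\ge\mu_1$, and reversing $\sigma_k$ reverses $O_m$. If a function $\psi(\omega)$ depends on finitely many coordinates, then reversing a later $\sigma_k$ shows that
\begin{equation}\label{weak}
\mathbb E[\psi\,O_m]\to0 .
\end{equation}
By density, \eqref{weak} holds for all $\psi\in L^1(\Omega)$.

Let $A$ be the measurable set of those $\omega$ for which $\Lambda_0$ converges in probability to a constant $\Lambda(\omega)$. Then $|\Lambda|\ge\mu_1$ almost everywhere on $A$. With $\psi=1_A\sgn\Lambda$, dominated convergence gives $\mathbb E[\psi\,O_m]\to\mathbb P(A)$. So $\mathbb P(A)=0$. This proves (ii), because
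\[
\Lambda_0=f^{n,\eta}(T,z_0)-f^{n,\eta}(T,0)-\bar F_1^\circ(z_0).
\]

(iii) Let $\eta_m=1/m$. By (i) we can choose $n_m\ge m$ such that
\[
\mathbb P\Bigl(\max_{x\in\{0,z_0\}}|f^{n_m,\eta_m}(T,x)-f^{\infty,\eta_m}(T,x)|>1/m\Bigr)\le2^{-m},
\]
with $\omega$ random as above. For almost every $\omega$, the conditional probabilities given $\omega$ are summable, so this maximum tends to zero in probability. If the limit in (iii) existed on a set of positive measure, this would contradict (ii). \qed

\section{Discussions and outlook}\label{s-disc}

\subsection{Scope of the result}
Theorem~\ref{main} rules out a global continuous-time theory of $\mu$P that assumes only smooth activations, a smooth convex loss, bounded inputs and Gaussian initialization. It is compatible with well-posedness for short times. The constants in the example are enormous, and the discrepancy $\mu_1$, though independent of $n$ and $\eta$, is tiny. We make no claim about widths used in practice.

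\subsection{Other losses and architectures}
The construction uses countably many inputs, a loss that lets the bias switch samples on and off, and a linear second hidden layer. It does not decide whether the MFL is global for the square loss on a finite training set, or for networks with $\tanh$ in every layer. It also leaves open whether the outputs in Theorem~\ref{main}(ii) converge in law to a random limit.

\appendix

\section{Proof of Lemma~\ref{stable}}
Let tildes denote values along $\Phi^x_{I(t)}\tilde\vt$. Put $\phi=x\cdot u$ and $\zeta=|x|^2\int_0^tcZ$, so that $\tilde\phi=\Psi(\tilde\zeta,\tilde\phi(0))$. The vector $\sup_t|\zeta|$ is bounded in $\|\cdot\|$. By \eqref{perturb} and Markov's inequality, for each $\epsilon>0$ the set where $\sup_t|\phi-\Psi(\zeta,\tilde\phi(0))|>\epsilon$ has mass tending to zero. As $\Psi$ is $1$-Lipschitz in $\zeta$,
\[
\|\sin\phi-\sin\tilde\phi\|+\|\cos\phi-\cos\tilde\phi\|\le2\|\zeta-\tilde\zeta\|+o(1)
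\]
uniformly in $t$. Hence $y=\|\zeta-\tilde\zeta\|+\|W-\tilde W\|+\|a-\tilde a\|$ satisfies $y(t)\le o(1)+C'\int_0^ty$, where $C'$ depends only on $x$ and the assumed bounds. Gronwall's inequality gives $\sup y\to0$. Finally, $\|Z\cos\phi-\tilde Z\cos\tilde\phi\|_1\to0$ uniformly by the Cauchy--Schwarz inequality, and integrating gives $\sup_t\|u-\tilde u\|_1\to0$. \qed

\section{Proof of Lemma~\ref{LLN}}
Replace each pulse by $m$ Euler steps. Then $W-W(0)$ is a finite sum of matrices $p\otimes q$, so Theorem~\ref{TP} applies. Thus the average of any bounded Lipschitz function of $(u_j(0),u_j,Z_j)$ converges to a constant.

The interpolated scheme solves the pulse equation with an error $O(1/m)$ in $|\cdot|_*$. By Lemma~\ref{stable}, applied to one pulse after another, its final state converges to the exact one as $m\to\infty$, uniformly in $n$. This proves the first claim. The second follows because $\|Z\|\le C$ gives uniform integrability, and $F(\vt,\cdot)$ is $C$-Lipschitz. \qed

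\section{Proof of Lemma~\ref{spread}}
By the Gaussian singular value bounds \cite{DS}, w.h.p.\ $\|W(0)X\|\ge\|X\|/2$ for all $X$ supported in $S'$. Condition on $u(0)$ and on the columns of $W(0)$ indexed by $S'$. The unit sphere of their span has a $Q^{-400}$-net with at most $(3Q^{400})^{e^{-Q}n}$ points.

For a point $y'$ of the net, the variables $(W(0)^\top y')_j$ with $j\notin S'$ are independent standard Gaussians. By Hoeffding's inequality,
\[
\m\{j\in S\setminus S':|(W(0)^\top y')_j|\le5Q^{-4}\}\le5Q^{-4}\varepsilon
\]
except with probability at most $\exp(-2Q^{-8}\varepsilon n)$. For large $Q$, a union bound shows that w.h.p.\ this holds on the whole net.

Given $X$, put $y=W(0)X/\|W(0)X\|$ and take $y'$ in the net with $\|y-y'\|\le Q^{-400}$. The set where $|W(0)^\top(y-y')|>Q^{-4}$ has mass at most $9Q^{-792}$. Outside this set, $|(W(0)^\top W(0)X)_j|\le2Q^{-4}\|X\|$ implies $|(W(0)^\top y')_j|\le5Q^{-4}$. The mass in the lemma is therefore at most $5Q^{-4}\varepsilon+9Q^{-792}+e^{-Q}\le6Q^{-4}\varepsilon$. \qed

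\end{document}
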